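\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\setlist[enumerate]{label={\rm(\alph*)}}

\begin{document}

\title{Regularity and singularities in backward martingale transport and insider equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the regularity of the maximal monotone set that solves the dual of the backward martingale transport problem in a pseudo-Euclidean space. In every dimension and signature, this set is strictly monotone with a power modulus and satisfies a Sobolev estimate, wherever the density of the input law is bounded away from zero. We need a mild upper bound on the density, but no convexity of its support. Consequently, the pricing rule in the multi-asset insider model of Rochet and Vila is a H\"older homeomorphism of class $W^{1,1+\epsilon}_{\rm loc}$, and Kyle's lambda is positive definite almost everywhere. We then show that smooth data need not give a Lipschitz price. For a fixed large number of assets and every $\alpha>0$, there is a Schwartz density, positive at the origin and almost everywhere, for which the equilibrium price is not $\alpha$-H\"older at the origin. In particular, Kyle's lambda is unbounded.
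\end{abstract}

\begin{description}
\item[Keywords:] martingale optimal transport, pseudo-Euclidean space, regularity, Kyle's lambda, nonnegative polynomials.
\item[AMS Subject Classification (2020):] 49Q22, 49N60, 60G42, 91B24.
\end{description}

\section{Introduction}

Fix a symmetric invertible $d\times d$ matrix $S$ with $m\ge1$ positive and $n=d-m\ge1$ negative eigenvalues, and write
\[
S(x,y):=\ip{x}{Sy},\qquad q(x):=\tfrac12S(x,x).
\]
Given a square-integrable random vector $Y$ with law $\nu$, the backward martingale transport problem is to
\begin{equation}\label{primal}
\text{maximize}\quad \tfrac12\E[S(X,Y)]\quad\text{subject to}\quad \E[Y|X]=X.
\end{equation}
A set $G\subset\R^d$ is \emph{$S$-monotone} if $q(x-x')\ge0$ for $x,x'\in G$. Kramkov and S\^irbu \cite{KS1} showed that the dual problem is to
\begin{equation}\label{dual}
\text{minimize}\quad\int\psi_G\,d\nu,\qquad \psi_G(y):=\sup_{x\in G}\bigl(S(x,y)-q(x)\bigr),
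\end{equation}
over maximal $S$-monotone sets $G$. An optimal $X$ is the $S$-projection of $Y$ on an optimal $G$.

In \cite{KS2}, extending the two-dimensional results of Kramkov and Xu \cite{KX}, they found conditions under which this projection is the unique optimal map. They also related $G$ to the graph of the pricing rule $f$ in a multi-asset version of the insider model of Rochet and Vila \cite{RV}. The derivative $Df$ is the price impact, or lambda, of Kyle \cite{Kyle}. They computed it for Gaussian $Y$, where $f$ is linear. For a general law of full support, their results say that $f$ is monotone. This allows the price to jump, to be flat, or to move in a singular way that $Df$ does not record.

We ask how regular $G$ and $f$ are. For classical transport, bounded densities give H\"older and Sobolev estimates, and smooth densities give smooth solutions, under a convexity assumption on the target \cite{Caf,DF}. We find that the first half of this picture holds for~\eqref{primal} and the second half fails. Our standing condition is the following.

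\begin{enumerate}[label={\rm(A)}]
\item The law $\nu$ has finite second moments and a density $\rho$ with $\rho(y)\le C(1+|y|)^{-d-1}$. The density is locally bounded away from zero on an open set $\Omega$.
\end{enumerate}

\noindent The main results are these.
\begin{enumerate}
\item Theorem~\ref{th:holder} shows that $q(x-x')\ge c|x-x'|^{1+1/\alpha}$ locally on $G\cap\Omega$.
\item Theorem~\ref{th:sob} shows that the tangent planes of $G\cap\Omega$ are strictly $S$-positive almost everywhere, with a power bound on the area where they are nearly degenerate.
\item Theorem~\ref{th:sing} shows that, in a fixed large dimension, the exponent $\alpha$ in (a) can be arbitrarily small for $C^\infty$ densities.
\end{enumerate}
Items (a) and (b) hold in every signature and for every open set $\Omega$. Section~\ref{sec:eq} translates all three items into statements on equilibrium. If $\Omega=\R^{2m}$, the pricing rule is a locally H\"older homeomorphism of $\R^m$ and is the integral of Kyle's lambda. Yet lambda may be unbounded near a point where the density is smooth and positive.

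Problem~\eqref{primal} is also the quadratic case of Bayesian persuasion with posterior means; see Rayo and Segal \cite{RS}, Malamud and Schrimpf \cite{MS}, and Dworczak and Kolotilin \cite{DK}. These papers describe the monotonicity and dimension of the set of optimal posterior means and the shape of the pooled sets. Items (a)--(c) apply to that set as well.

Items (a) and (b) come from a Harnack inequality on the fibers of the projection, Theorem~\ref{th:harnack}. Its proof uses the concavity of Jacobians along fibers, an idea familiar from transport rays \cite{CFM,Kl}. The passage from a differential inequality to a H\"older estimate resembles that of Forzani and Maldonado \cite{FM}. For (b) we adapt Caffarelli's normalization of sections and the level-set iteration of De Philippis, Figalli, and Savin \cite{DFS}; see also \cite{Sch}.

For (c) we prescribe the solution and look for the data, as \v Sver\'ak and Yan \cite{SY} did for convex integral functionals. In our setting the functional is fixed and only the density is free. We identify the fibers with faces of a cone of nonnegative polynomials and find the density by a separation argument. One family of polynomials that we use is modeled on the quartic of Choi and Lam \cite{CL}. The construction has two limitations. The dimension is large and not explicit, and the density may vanish on a null set away from the singular point.

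\subsection*{Notations}

We write $|E|$ for the Lebesgue measure of a set and $B(y,r)$ for a closed Euclidean ball. Positive constants $c$ and $C$ may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$. A matrix $M$, not necessarily symmetric, is positive definite if $\ip{v}{Mv}>0$ for $v\ne0$.

Linear coordinates $y=(u,t)\in\R^m\times\R^n$ are \emph{canonical} if $q(y)=\frac12(|u|^2-|t|^2)$. Changes of canonical coordinates preserve Lebesgue measure. In such coordinates, a maximal $S$-monotone set is the graph of a $1$-Lipschitz function $h:\R^m\to\R^n$, and we write $x(\xi):=(\xi,h(\xi))$. In Sections~\ref{sec:cells}--\ref{sec:sob} we assume, without loss of generality, that the given coordinates are canonical.

\section{Harnack inequality on cells}\label{sec:cells}

Let $P_G(y)$ be the set of maximizers in the definition of $\psi_G(y)$. The \emph{cell} of $x\in G$ is the closed convex set $C(x):=\{y:x\in P_G(y)\}$. We use the following facts from \cite[Theorem~2.5]{KS1}.
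\begin{itemize}
\item Problems~\eqref{primal} and~\eqref{dual} have solutions, the former possibly on a larger probability space, and the same finite value.
\item If $\E[Y|X]=X$, then $X$ and $G$ are both optimal if and only if $X\in P_G(Y)$ almost surely.
\item In this case, almost surely, $X-\theta(Y-X)\in C(X)$ for some random $\theta>0$.
\end{itemize}

Let $G$ be optimal. If $x\in P_G(y)$, then $Sx\in\partial\psi_G(y)$. Hence, if $\nu$ has a density, $P_G(y)$ consists for $\nu$-almost all $y$ of the single point $T(y):=S^{-1}\nabla\psi_G(y)$, and $X=T(Y)$. Under (A), the convex function $\psi_G$ is finite on $\Omega$. It is therefore locally Lipschitz there, and $P_G(y)\neq\emptyset$ for $y\in\Omega$.

For $a\in G$ we set
\begin{equation}\label{Psi}
\Psi_a(y):=\psi_G(y)-S(a,y)+q(a)=\sup_{x\in G}\bigl(S(x-a,y-a)-q(x-a)\bigr).
\end{equation}
This function is convex and nonnegative. It is affine on every cell, and $\Psi_a(x)=q(x-a)$ for $x\in G$.

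\begin{Theorem}\label{th:harnack}
Assume {\rm(A)} and let $G$ be optimal for~\eqref{dual}. For every compact $E\subset\Omega$ there is $K\ge1$ such that, for almost every $y\in E$,
\begin{equation}\label{harnack}
\Psi_a(y)\le K\,q(T(y)-a),\qquad a\in G.
\end{equation}
\end{Theorem}

The proof needs a formula for the conditional law of $Y$ on a cell. For $t\in\R^n$ put $f_t(\zeta):=q(x(\zeta))+\ip{t}{h(\zeta)}$. Then $(u,t)\in C(x(\xi))$ if and only if $\xi$ minimizes $f_t-\ip{u}{\cdot}$, and in this case
\begin{equation}\label{gap}
\Psi_{x(\zeta)}(u,t)=f_t(\zeta)-f_t(\xi)-\ip{u}{\zeta-\xi}.
\end{equation}

Suppose that $h$ has a second-order Taylor expansion at $\xi$. Let $I(\xi)$ be the convex set of those $t$ for which $f_t$ lies above its tangent plane at $\xi$. The affine map $t\mapsto y(\xi,t):=(\nabla f_t(\xi),t)$ sends $I(\xi)$ onto $C(x(\xi))$. The Hessian $D^2f_t(\xi)$ is affine in $t$ and positive semi-definite on $I(\xi)$. At $t=h(\xi)$ it equals $I-Dh^TDh$. We set $j(\xi,t):=\det D^2f_t(\xi)$.

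\begin{Lemma}\label{lem:dis}
Let $\nu$ have a density $\rho$ and let $G$ be optimal. There is a Borel set $\mathcal R\subset\R^m$, at whose points $h$ has a second-order expansion, such that for all Borel $F\ge0$,
\begin{equation}\label{dis}
\int F\,d\nu=\int_{\mathcal R}\int_{I(\xi)}(F\rho)(y(\xi,t))\,j(\xi,t)\,dt\,d\xi.
\end{equation}
For every $\xi\in\mathcal R$, the inner measure has finite positive mass and barycenter $x(\xi)$.
\end{Lemma}

\begin{proof}
Fix $t$. Let $D_t^k$ be the closed set of those $\xi$ for which there is $u$ with
\[
0\le f_t(\zeta)-f_t(\xi)-\ip{u}{\zeta-\xi}\le k|\zeta-\xi|^2,\qquad\zeta\in\R^m.
\]
Here $u=\nabla f_t(\xi)$. The convex envelope $\hat f_t$ of $f_t$ satisfies the same inequalities. It follows that $\nabla f_t$ is Lipschitz on $D_t^k$ and that $0\le f_t-\hat f_t\le k\,{\rm dist}^2(\cdot,D_t^k)$. By the theorems of Alexandrov and Lebesgue, $f_t$ has a second-order expansion at almost every point of $D_t^k$, and its Hessian is the approximate differential of $\nabla f_t$.

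Put $D_t:=\bigcup_kD_t^k$. The convex function $\psi_G(\cdot,t)$ has at most one subgradient at almost every $u$. Hence almost every $u$ has at most one preimage in $D_t$ under $\nabla f_t$. By the area formula, Lebesgue measure on $\nabla f_t(D_t)$ is the image of $\det D^2f_t\,d\xi$ on $D_t$.

Next, let $x=x(\xi)$ and suppose that both $y=(u,t)$ and $x-\theta(y-x)$ lie in $C(x)$, where $\theta>0$. Since $\Psi_{x(\zeta)}$ is affine and nonnegative on the cell,
\begin{equation}\label{two}
\theta\,\Psi_{x(\zeta)}(y)\le(1+\theta)\,q(x-x(\zeta))\le(1+\theta)|\zeta-\xi|^2.
\end{equation}
Thus $\xi\in D_t$, by~\eqref{gap}. This applies to $\nu$-almost every $y$. Integrating in $t$, we obtain~\eqref{dis} with the domain of integration $\{(\xi,t):\xi\in D_t\}$.

Let $\mathcal R$ be the set of $\xi$ for which the inner measure has finite positive mass. For almost every $\xi\in\mathcal R$, the function $f_t$ has a second-order expansion at $\xi$ for a set of $t$ of positive measure. As $f_t$ is affine in $t$, so does $h$.

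The normalized inner measure is the conditional law of $Y$ given $X=x(\xi)$. After removing a null set from $\mathcal R$, its barycenter is $x(\xi)$. The conditional law of $t$ is absolutely continuous, so its barycenter $h(\xi)$ is an interior point of $I(\xi)$. Then~\eqref{two} shows that $\xi\in D_t$ for all $t\in I(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:harnack}]
Choose $r>0$ such that $\rho\ge c$ on the $r$-neighborhood of $E$. By Lemma~\ref{lem:dis}, it is enough to consider $y=y(\xi,t_0)\in E$ with $\xi\in\mathcal R$ and $T(y)=x(\xi)$. Let $\pi$ be the image of $j(\xi,t)\,dt$ on the cell.

The Hessians are affine in $t$ and positive semi-definite, so
\[
j(\xi,t_0+s(t-t_0))\ge s^mj(\xi,t),\qquad t\in I(\xi),\ s\in(0,1].
\]
A change of variables gives, for $F\ge0$,
\begin{equation}\label{mcp}
\int F(y+s(z-y))\,\pi(dz)\le s^{-d}\int F\,d\pi.
\end{equation}
Put $B:=B(y,r)$. By~\eqref{mcp}, $\pi(B(y,2^kr))\le2^{kd}\pi(B)$. Summing over dyadic annuli and using the upper bound in (A), we get
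\[
c\,\pi(B)\le\int\rho\,d\pi\le C\,\pi(B).
\]
For $z$ in the cell, $\Psi_a((y+z)/2)\ge\Psi_a(y)/2$. Hence~\eqref{mcp} with $s=1/2$ yields
\[
q(x(\xi)-a)\int\rho\,d\pi=\int\Psi_a\,\rho\,d\pi\ge c\int_B\Psi_a\,d\pi\ge c\,2^{-d-1}\Psi_a(y)\,\pi(B).
\]
The equality holds because $\Psi_a$ is affine on the cell and $x(\xi)$ is the barycenter. The constants depend only on $\rho$ and $E$.
\end{proof}

\section{H\"older regularity}

\begin{Theorem}\label{th:holder}
Assume {\rm(A)} and let $G$ be optimal for~\eqref{dual}. For every compact $E\subset\Omega$ there are $\alpha\in(0,1]$ and $r,c,C>0$ such that, for all $a\in G\cap E$,
\begin{gather}
q(x-a)\ge c\min\bigl(|x-a|^{1+1/\alpha},|x-a|\bigr),\qquad x\in G,\label{strict}\\
\Psi_a(y)\le C|y-a|^{1+\alpha},\quad |x-a|\le C|y-a|^\alpha,\qquad y\in B(a,r),\ x\in P_G(y).\label{growth}
\end{gather}
\end{Theorem}

\begin{proof}
Let $B\subset\Omega$ be a closed ball, let $K$ be its constant in Theorem~\ref{th:harnack}, and put $\alpha:=1/K$. For $a\in G\cap B$ and almost every $y\in B$, with $x=T(y)$,
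\[
\ip{y-a}{\nabla\Psi_a(y)}=S(x-a,y-a)=\Psi_a(y)+q(x-a)\ge(1+\alpha)\Psi_a(y).
\]
We integrate along almost every ray from $a$ and extend by continuity:
\begin{equation}\label{hom}
\Psi_a(a+s(y-a))\le s^{1+\alpha}\Psi_a(y),\qquad a\in G\cap B,\ y\in B,\ s\in[0,1].
\end{equation}
Covering $E$ by the interiors of finitely many balls, we obtain the first bound in~\eqref{growth} on $B(a,2r)$, for some $r>0$. By~\eqref{Psi},
\[
q(x-a)\ge\sup_{|v|\le r}\bigl(S(x-a,v)-C|v|^{1+\alpha}\bigr),\qquad x\in G,
\]
which gives~\eqref{strict}. In particular, $P_G(a)=\{a\}$. If $x\in P_G(y)$, then $S(x-a)$ is a subgradient of $\Psi_a$ at $y$. The second bound in~\eqref{growth} thus follows from the first.
\end{proof}

\begin{Remark}
Continuity of the optimal map cannot be expected away from $G$. Suppose that $\psi_G$ is finite and differentiable on $\R^d$. Then every $f_t$ is superlinear and $f_t-\ip{u}{\cdot}$ always has a unique minimizer. Hence $f_t$ is convex for every $t\in\R^n$, which forces $h$ to be affine.
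\end{Remark}

\section{Sobolev regularity}\label{sec:sob}

The volume element induced by $S$ on $G$ is $\omega\,d\xi$, where
\[
\omega:=\sqrt{\det(I-Dh^TDh)}\in[0,1].
\]
It vanishes exactly where the tangent plane contains an isotropic vector.

\begin{Theorem}\label{th:sob}
Assume {\rm(A)} and let $G$ be optimal for~\eqref{dual}. If $x(\xi_0)\in\Omega$, then $\omega^{-\epsilon}$ is integrable near $\xi_0$ for some $\epsilon>0$.
\end{Theorem}

We divide the proof into lemmas. Fix a closed ball $B\subset\Omega$ centered at $x(\xi_0)$, with constants $K$ and $\alpha=1/K$. In both lemmas, $a\in G$ belongs to the concentric ball of half the radius, and $0<\tau\le\tau_0$ for a small $\tau_0$. The constants do not depend on $a$ or $\tau$.

\begin{Lemma}\label{lem:frame}
There are canonical coordinates, with Euclidean norm $\|\cdot\|$, such that
\begin{enumerate}
\item $\|x-a\|\le C\sqrt\tau\,(1+q(x-a)/\tau)$ for all $x\in G$;
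\item if $\|y-a\|\le c\sqrt\tau$, then $y\in B$ and $\Psi_a(y)\le\tau$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We translate $a$ to the origin and write $\Psi:=\Psi_0$. By~\eqref{growth}, there is $r>0$ such that $y$ and $P_G(y)$ lie in $B$ whenever $|y|\le r$. Put $\theta:=2^\alpha-1\in(0,1]$. We claim that
\begin{equation}\label{sym}
\Psi(-\theta y)\le\Psi(y),\qquad|y|\le r.
\end{equation}
Take $x\in P_G(-\theta y)$. As $\Psi\geq0$, inequality~\eqref{hom} with base point $x$ gives
\[
-\tfrac12S(x,y)\le\Psi_x\bigl(\tfrac{x+y}2\bigr)\le2^{-1-\alpha}\bigl(\Psi(y)-S(x,y)+q(x)\bigr).
\]
Thus $-\theta S(x,y)-q(x)\le\Psi(y)$, which is~\eqref{sym}.

Consider the symmetric convex bodies
\[
L:=\{y:|y|\le r,\ \Psi(\pm y)\le\tau\},\qquad L^\circ:=\{v:|S(v,y)|\le\tau\text{ for all }y\in L\}.
\]
By~\eqref{Psi}, every $x\in G$ belongs to $(1+q(x)/\tau)L^\circ$. We show that $\theta L^\circ\subset L$.

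By~\eqref{growth}, $L$ contains a ball of radius $c\tau^{1/(1+\alpha)}$, so $|v|\le C\tau^{\alpha/(1+\alpha)}$ on $L^\circ$. Let $v\in L^\circ$ and $x\in P_G(\theta v)$. If $\tau_0$ is small, then $|v|,|x|\le r$. For $s:=\tau/\max(\tau,q(x))$ we have $\Psi(sx)\le\tau$, and so $\theta sx\in L$ by~\eqref{sym}. Therefore $\theta S(v,x)\le\max(\tau,q(x))$ and $\Psi(\theta v)\le\tau$. The same holds for $-v$.

It follows that $|S|\le\tau/\theta$ on $L^\circ\times L^\circ$. Choose coordinates in which the John ellipsoid of $L^\circ$ is the unit ball and $S$ is diagonal. The diagonal entries are at most $\tau/\theta$ in absolute value. Rescaling the axes gives canonical coordinates in which $\|v\|\le\sqrt{d\tau/\theta}$ on $L^\circ$. This proves (a). Item (b) follows because $L$ is the polar of $L^\circ$.
\end{proof}

In the original coordinates, set $U(a,\tau):=\{\xi:q(x(\xi)-a)<\tau\}$.

\begin{Lemma}\label{lem:good}
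There is $J=J(a,\tau)>0$ such that, for $k\ge1$,
\[
|U(a,k\tau)|\le Ck^mJ\tau^{m/2},\qquad|\{\xi\in U(a,\tau):c\le J\omega(\xi)\le C\}|\ge cJ\tau^{m/2}.
\]
\end{Lemma}

\begin{proof}
Again let $a=0$. A tilde marks objects in the coordinates of Lemma~\ref{lem:frame}. By its item (a), $|\tilde U(a,k\tau)|\le Ck^m\tau^{m/2}$.

If $\|y\|\le c\sqrt\tau/3$, then convexity and item (b) give, almost everywhere,
\[
q(T(y))=\ip{y}{\nabla\Psi(y)}-\Psi(y)\le\Psi(2y)<\tau.
\]
So this ball is covered, up to a null set, by the cells over $\tilde U(a,\tau)$. Comparing second-order terms in~\eqref{harnack} and~\eqref{gap}, we see that $\tilde\jmath\le K^m\tilde\omega^2$ almost everywhere on the ball. We apply~\eqref{dis} in the new coordinates, with $F$ equal to $1/\rho$ on the ball and zero elsewhere:
\[
c\tau^{d/2}\le C\tau^{n/2}\int_{\tilde U(a,\tau)}\tilde\omega^2\,d\tilde\xi.
\]
Since $\tilde\omega\le1$, we obtain $|\tilde U(a,\tau)\cap\{\tilde\omega\ge c\}|\ge c\tau^{m/2}$.

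The two parametrizations of $G$ are related by $\xi=M_1\tilde\xi+M_2\tilde h(\tilde\xi)$, where $M_1M_1^T-M_2M_2^T=I$. In particular, $M_1^{-1}M_2$ has operator norm less than one. Put $J:=|\det M_1|$. The Jacobian of $\tilde\xi\mapsto\xi$ is $J|\det(I+M_1^{-1}M_2D\tilde h)|$. The operator norm of $D\tilde h$ is at most $1-\tilde\omega^2/2$, so this Jacobian lies between $J(\tilde\omega^2/2)^m$ and $2^mJ$. Both assertions follow, because $\omega\,d\xi=\tilde\omega\,d\tilde\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sob}]
Put $v(a,\tau):=\tau^{-m/2}|U(a,\tau)|$. By Lemma~\ref{lem:good}, $v\asymp J$. Also, $v(a,\tau_0)\le C$ and $v(a,\tau/2)\le2^{m/2}v(a,\tau)$. If $h$ is differentiable at $\xi$ and $a=x(\xi)$, then Fatou's lemma gives
\[
\liminf_{\tau\to0}v(a,\tau)\ge c/\omega(\xi)\in(0,\infty].
\]
Let $\lambda$ be large. For almost every $\xi$ near $\xi_0$ with $1/\omega(\xi)>\lambda$, there is therefore a radius $\tau=2^{-i}\tau_0$ with $J(a,\tau)\asymp\lambda$. Then $\tau\le C\lambda^{-2/m}$. By~\eqref{strict}, $U(a,\tau)$ has diameter at most $C\lambda^{-\gamma}$, for a fixed $\gamma>0$.

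From these sets we select a maximal disjoint family, proceeding by decreasing radii. Every $U(a,\tau)$ meets a selected $U(a',\tau')$ with $\tau'\ge\tau$. Lemma~\ref{lem:frame}(a), applied at a common point, gives $q(a-a')\le C\tau'$. Thus the sets $U(a',C\tau')$ cover the points under consideration. By Lemma~\ref{lem:good}, there is $C_1>1$ such that, for small $s$,
\[
|B(\xi_0,s)\cap\{1/\omega>\lambda\}|\le C\,|B(\xi_0,s+C\lambda^{-\gamma})\cap\{\lambda/C_1<1/\omega\le C_1\lambda\}|.
\]
Set $\lambda_k:=\lambda_0C_1^{2k}$ and $s_{k+1}:=s_k-C\lambda_k^{-\gamma}$, with $\lambda_0$ so large that $s_k\ge s_0/2$ for all $k$. Let $A_k:=|B(\xi_0,s_k)\cap\{1/\omega>\lambda_k\}|$. Taking $\lambda=C_1\lambda_k$ and $s=s_{k+1}$, we get $A_{k+1}\le C(A_k-A_{k+1})$. Hence $A_k$ decays geometrically, and the result follows.
\end{proof}

\section{Singularities for smooth densities}

\begin{Theorem}\label{th:sing}
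There is an integer $n_0$ with the following property. Let $m\ge3$, $n\ge n_0$, and let $p$ be a sufficiently large even integer. Then there is a probability density in the Schwartz class, positive at the origin and almost everywhere, for which the optimal set $G$ is unique and contains a smooth curve $\gamma$ with
\[
\gamma(\lambda)=\lambda w+O(\lambda^{p-1}),\qquad q(\gamma(\lambda))=O(\lambda^p),\qquad\lambda\to0,
\]
where $w\ne0$ and $q(w)=0$.
\end{Theorem}

Such a density satisfies (A) near the origin, and~\eqref{strict} forces $\alpha\le1/(p-1)$.

We shall parametrize $G$ by $z\in\R^3$ so that, near $z=0$, the value $\Psi_a(y)$ as a function of $a\in G$ is essentially a nonnegative polynomial of degree $p$. On the cells near the singular point, the lower-order coefficients of this polynomial are small, but the leading ones are not. A smooth density can therefore weight the leading part freely. The main task is to show that this freedom is enough to put the barycenter of every cell on $G$.

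We first study the polynomials. Write $z=(z',z_3)\in\R^2\times\R$ and $e:=(0,0,1)$. For even integers $p\ge N\ge6$, define
\begin{gather*}
\cA_1:=\{\text{linear forms}\},\qquad\cA_2:=|z|^{p-4}\{\text{cubic forms}\},\qquad\cA:=\cA_1\oplus\cA_2,\\
\cT:=|z|^{p-N}\{\text{forms of degree }N\}.
\end{gather*}
We equip these spaces with $O(3)$-invariant Euclidean norms. If $\phi$ is an even polynomial of degree at most $N$ on the unit sphere, then $[\phi]:=|z|^p\phi(z/|z|)$ belongs to $\cT$. Let $\cT_+$ consist of those $\Phi\in\cT$ that are positive on the sphere and have mean one there.

Let $\cW$ be the space of polynomials
\[
P=\Phi-A+b,\qquad\Phi\in\cT,\quad A=A_1+A_2\in\cA,\quad b\in\R,
\]
such that $P(e)=0$ and $\nabla P(e)=0$. A bar denotes the average over the orthogonal maps that fix $e$, and $\cW_0:=\{\bar P:P\in\cW\}$. The required barycenter will be
\[
P_0(z):=\ip{z-e}{|z|^{p-2}z-e}=|z|^p-|z|^{p-2}z_3-z_3+1\in\cW_0.
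\]
We call $P=\Phi-A+b\in\cW$ \emph{rigid} if
\begin{enumerate}[label={\rm(R\arabic*)}]
\item $P(z)>0$ for $z\ne e$;
\item every $A'\in\cA$ with $|A'(z)|\le\Phi(z)+b$ on $\R^3$ is a multiple of $A$;
\item $A(z)\to0$ as $|z|\to\infty$ along every set on which $\Phi$ is bounded.
\end{enumerate}

\begin{Lemma}\label{lem:cone}
There is $N$ such that, for all large even $p$, the polynomial $P_0$ is an interior point in $\cW_0$ of the convex cone generated by the averages of finitely many rigid polynomials.
\end{Lemma}

\begin{proof}
\emph{Step 1: two kinds of rigid polynomials.} Suppose that $|A'|\le\Phi+b$. Comparing the values at $z$ and $2z$, we get $|A_i'|\le C(\Phi+b)$ for $i=1,2$. By homogeneity,
\begin{equation}\label{vanish}
|A_1'|\le C\Phi^{1/p},\qquad|A_2'|\le C\Phi^{1-1/p}\quad\text{on the sphere}.
\end{equation}

The first rigid polynomial is
\[
P_1:=\tfrac1p[z_3^4]-z_3+1-\tfrac1p.
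\]
Young's inequality gives (R1), and (R3) holds because $p>4$. By~\eqref{vanish}, $A_1'$ is a multiple of $z_3$, and the cubic in $A_2'$ vanishes on the equator to order greater than three. This gives (R2).

For the second kind, take non-collinear points $v_1,v_2,v_3\in\R^2$ and set
\[
l_i:=z_3+\ip{v_i}{z'},\qquad\ell:=l_1l_2l_3,\qquad\Sigma:=l_1^2l_2^2+l_2^2l_3^2+l_3^2l_1^2.
\]
The forms $l_i$ are independent. On the sphere, $|\ell|\le C\Sigma$, and the zero set $Z$ of $\Sigma$ consists of three antipodal pairs that span $\R^3$. Put $s:=p/(p-1)$. Call an even polynomial $\phi$ of degree at most $N$ on the sphere \emph{admissible} if $\phi\asymp\Sigma$ and $\phi\ge|\ell|^s$, with equality exactly on $Z\cup\{\pm e\}$. For such $\phi$, the polynomial
\[
P_{\ell,\phi}:=\tfrac1s[\phi]-|z|^{p-4}\ell+\tfrac1p
\]
is rigid. Indeed, Young's inequality gives (R1), and (R3) holds because $|A|\le C\Phi/|z|$. By~\eqref{vanish}, $A_1'=0$, and the cubic in $A_2'$ vanishes with its gradient on $Z$. In the coordinates $l_i$, this cubic has no monomial divisible by a square. It is therefore a multiple of $\ell$.

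Every triple has an admissible $\phi$. Take $\phi=\Sigma(g+M|z'|^2)$ with $M$ large, where the quadratic form $g$ matches the bounded function $|\ell|^s/\Sigma$ to first order at $\pm e$. We also record that
\begin{equation}\label{kappa}
\bar\ell=z_3^3+\tfrac\kappa2z_3|z'|^2,\qquad\kappa:=\sum_{i<j}\ip{v_i}{v_j}.
\end{equation}

\emph{Step 2: a decomposition of $P_0$.} Let $|v|^2=2/3$ and $l:=z_3+\ip{v}{z'}$. On the sphere,
\[
\overline{l^2}=1-\tfrac23|z'|^2,\qquad\overline{l^4}=1-\tfrac56|z'|^4,\qquad\text{and hence}\qquad\overline{|l|^3}\le1-\tfrac13|z'|^2.
\]
Take a non-collinear triple with $\kappa=2$ close to $(v,v,v)$. Then $|\ell|$ is close to $|l|^3$ uniformly, and in $C^2$ near $\pm e$. So we can fix the triple such that
\[
\bar\ell=z_3|z|^2,\qquad\overline{|\ell|}\le1-\tfrac3{10}|z'|^2\quad\text{on the sphere}.
\]

Write $|\ell|/\Sigma=g_1+|z'|^2g_2$, where the quadratic form $g_1$ matches the left side to second order at $\pm e$. The function $g_2$ is even, bounded, and continuous outside $Z$. We raise it to a bounded continuous function in a small neighborhood of $Z$, where $\Sigma$ is small, and then approximate from above. This gives an even polynomial $g_3$ with $\inf(g_3-g_2)>0$ and $\Sigma(g_3-g_2)\le1/20$.

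Put $\phi_1:=\Sigma(g_1+|z'|^2g_3)$. Then $\phi_1\asymp\Sigma$, and $\phi_1\ge|\ell|$ with equality exactly on $Z\cup\{\pm e\}$. Moreover, $\bar\phi_1\le1-\frac14|z'|^2$. We fix an even $N\ge\max(\deg\phi_1,6)+4$. This choice does not depend on $p$.

By the inequality of arithmetic and geometric means, $\phi:=(2-s)\phi_1+(s-1)\ell^2$ is admissible. Since $\overline{\ell^2}\le1+C|z'|^2$, we have $\bar\phi\le1$ for large $p$. Consequently,
\begin{equation}\label{decomp}
P_0=P_1+\bar P_{\ell,\phi}+[r_0],\qquad r_0:=1-\tfrac1pz_3^4-\tfrac1s\bar\phi\ge\tfrac1p|z'|^2.
\end{equation}
Let $\mathcal I$ be the space of even polynomials on the sphere of degree at most $N-4$ that vanish at $e$ together with their gradient. Then $r_0$ is an interior point of the cone of nonnegative elements of $\mathcal I$.

\emph{Step 3: separation.} Let $L$ be a linear functional on $\cW$ such that $L(P)=L(\bar P)$ for all $P$, $L\ge0$ on rigid polynomials, and $L(P_0)\le0$. It is enough to prove that $L=0$.

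Let $r\in\mathcal I$ be nonnegative. For any triple, adding a positive multiple of $\Sigma r$ preserves admissibility. Hence $L[\Sigma r]\ge0$. Collapsing the triple to a point, and using homogeneity and continuity, we get
\[
L[l^4r]\ge0\quad\text{for every linear form }l.
\]
The average of $l^4$ over unit linear forms is a positive constant on the sphere, so $L[r_0]\ge0$. Thus $L$ vanishes on each of the three terms in~\eqref{decomp}, and $L[l^4r_0]=0$ for all $l$. As $r_0$ is an interior point, $L[l^4r]=0$ for all $r\in\mathcal I$. The products $l^4r$ span the forms of degree $N$ in the ideal $(z_1,z_2)^2$. Therefore $L=0$ on $\cW\cap\cT$.

An element of $\cW$ with $A=0$ has $b=0$. So $L(P)$ is a linear function of $\bar A$ alone. It vanishes on $z_3$, because $L(P_1)=0$. On the polynomials of the second kind it is, by~\eqref{kappa}, an affine function of $\kappa$. This function is nonnegative for all real $\kappa$ and vanishes at $\kappa=2$. Hence it is zero. The cubics~\eqref{kappa} span all invariant cubics, and so $L=0$.
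\end{proof}

We now fix $N$ and $p$ as in Lemma~\ref{lem:cone}. For $(A,\Phi)\in\cA\times\cT_+$, set
\[
F(A,\Phi):=\max_z\bigl(A(z)-\Phi(z)\bigr).
\]
We identify $(A,\Phi)$ with the nonnegative polynomial $\Phi-A+F$. The maximizer $z$ is nonzero if $A\ne0$, and it is unique almost everywhere, since it determines the gradient of $F$. Moreover,
\begin{equation}\label{comp}
F(A,\Phi)\asymp\Phi(z).
\end{equation}
To see this, restrict $\Phi-A+F$ to the line through $z$. We get a nonnegative polynomial $t\sigma^p-a_2\sigma^{p-1}-a_1\sigma+b$ that vanishes at $\sigma=1$, with $t=\Phi(z)$ and $b=F$. In the closed cone of such polynomials, each of the conditions $t=0$ and $b=0$ forces all coefficients to vanish, because $p-1$ is odd. Compactness gives~\eqref{comp}.

In particular, $\cC:=\{P\in\cW:P\ge0,\ \Phi\in\cT_+\}$ is bounded. The group of pairs $g=(\mu,R)\in(0,\infty)\times O(3)$ acts by
\[
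(g\cdot P)(z):=\mu^pP(R^{-1}z/\mu).
\]
The dilation $\mu$ multiplies $A_1$ by $\mu^{p-1}$, $A_2$ by $\mu$, and Lebesgue measure by $\mu^\Delta$, where $\Delta:=3(p-1)+10$. Almost every $(A,\Phi)$ equals $g\cdot P^\flat$, where $z=\mu Re$ and $P^\flat\in\cC$ is unique up to the maps fixing $e$. Hence there is a finite measure $\Lambda$ on $\cC$, invariant under those maps, such that
\begin{equation}\label{polar}
\int H\,dA\,d\Phi=\int_0^\infty\mu^{\Delta-1}\int_{O(3)}\int_\cC H(g\cdot P)\,\Lambda(dP)\,dR\,d\mu,\qquad H\geq0.
\end{equation}

\begin{Lemma}\label{lem:conc}
Let $Q=\Phi_0-A_0+b_0$ be rigid, where $\Phi_0$ has mean one on the sphere, and let $\delta>0$. There is a nonzero $O(3)$-invariant function $\sigma\ge0$ in $C_c^\infty(\cT_+)$ such that, for every integer $k\ge0$, the measure $|A_2|^{2k}\sigma(\Phi)\Lambda(dP)$ is nonzero and has its barycenter within $\delta$ of $\bar Q$.
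\end{Lemma}

\begin{proof}
Put $D_\Phi:=\{A:F(A,\Phi)\le b_0\}=\{A:|A(\cdot)|\le\Phi+b_0\}$, a symmetric convex body. Let $\vartheta:=F^{1/p}/|z|$, which is bounded by~\eqref{comp}. Integrating out $\mu$ in~\eqref{polar}, we see that the barycenter in question is the mean of $\overline{P^\flat}$ under the measure
\[
\sigma(\Phi)\,\vartheta^\Delta(\vartheta|A_2|)^{2k}\,1_{D_\Phi}(A)\,dA\,d\Phi.
\]
We show that the mean for fixed $\Phi$ tends to $\bar Q$, uniformly in $k$, as $\Phi\to\Phi_0$ within the open set $\{\Phi\in\cT_+:\Phi>\Phi_0/2\text{ on the sphere}\}$. We can then take for $\sigma$ the $O(3)$-average of a bump function supported in this set near $\Phi_0$.

First, for every $\eta>0$, we have $\overline{P^\flat}\to\bar Q$ uniformly on $\{\vartheta\ge\eta\}$. By scaling, we may assume that $F=b_0$. Then $A$ and $z$ are bounded. Any limit point satisfies $|A(\cdot)|\le\Phi_0+b_0$, with $A(z)=\Phi_0(z)+b_0$. By (R1) and (R2), this limit point is $(A,z)=\pm(A_0,e)$, and both signs give $\bar Q$.

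Second, let $a^*$ be the maximum of $|A_2|$ on $D_\Phi$. We claim that, for some $\eta_0>0$ independent of $\Phi$,
\begin{equation}\label{fraction}
|D_\Phi\cap\{\vartheta\ge\eta_0,\ |A_2|\ge\eta_0a^*\}|\ge\eta_0|D_\Phi|.
\end{equation}
Fix a linear functional $t$ on $\cA$ with $t(A_0)=1$. It is uniformly bounded on the bodies $D_\Phi$. The derivative of $F$ in the direction $A_0$ is $A_0(z)$, so integration by parts gives
\[
\int_{D_\Phi}t(A)A_0(z)\,dA=\int_{D_\Phi}(b_0-F)\,dA\ge c|D_\Phi|.
\]
On $D_\Phi$ we have $\Phi_0(z)\le2\Phi(z)\le C$, by~\eqref{comp}. By (R3), $A_0(z)$ is bounded, and it is small when $|z|$ is large. Thus $|z|\le C$ on a fixed fraction of $D_\Phi$.

By scaling, the set $\{F\le\eta\}$ occupies the fraction $(\eta/b_0)^{\Delta/p}$ of $D_\Phi$. The set $\{|A_2|\le\eta a^*\}$ lies in a central slab of relative width $\eta$. By the Brunn--Minkowski inequality, it occupies a fraction at most $C\eta$. Removing these two sets for a small $\eta$ proves~\eqref{fraction}.

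On the set in~\eqref{fraction}, the weight $\vartheta^\Delta(\vartheta|A_2|)^{2k}$ is at least $\eta_0^\Delta(\eta_0^2a^*)^{2k}$. On $\{\vartheta<\eta\}$, where $\eta\le\eta_0^2$, it is at most $\eta^\Delta(\eta_0^2a^*)^{2k}$. So the latter set has relative mass at most $\eta^\Delta\eta_0^{-\Delta-1}$, for all $k$. Since $\cC$ is bounded, the result follows.
\end{proof}

We next construct $G$. Let the components of $\Theta_1$ be an orthonormal basis of the spherical harmonics of degree $3$. Let those of $\Theta_2$ be an orthonormal basis of the harmonics of degrees $2,4,\dots,N$, and let $N'$ be their number. The norms $|\Theta_i|$ are constant, and we rescale so that $|\Theta_i|^2=2$. On $\R^d=\R^3\times\R^3\times\R^7\times\R^{N'}$ we take
\[
q(y):=\ip{y_1}{y_2}-\tfrac12|y_3|^2-\tfrac12|y_4|^2.
\]
Its signature is $(3,n_0)$, where $n_0:=10+N'$.

Let $\lambda_0>0$ be small. Let $0\le\chi\le1$ be a smooth radial function with $\chi=1$ for $|z|\le\lambda_0$, $\chi=0$ for $|z|\ge2\lambda_0$, and $|\nabla\chi|\le C/\lambda_0$. With $\varphi:=(1-\chi^2|z|^p)^{-1}$, define the smooth map
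\[
\Xi(z):=\varphi(z)\Bigl(z+\chi^2|z|^{p-2}z,\ |z|^{p-2}z,\ \chi|z|^{p-1}\Theta_1(\tfrac z{|z|}),\ \chi|z|^p\Theta_2(\tfrac z{|z|})\Bigr)
\]
and put $G:=\Xi(\R^3)$. A direct computation gives
\begin{equation}\label{qXi}
q(\Xi(z))=\varphi(z)|z|^p.
\end{equation}

On a ball $B(0,M)$, the four components of $\Xi(z)-(z,|z|^{p-2}z,0,0)$ have Lipschitz constants at most $C\epsilon^{p-2}$, $C\epsilon^{2p-2}$, $C\epsilon^{p-2}$, and $C\epsilon^{p-1}$, where $\epsilon:=\min(M,\lambda_0)$. For small $\lambda_0$, it follows that
\begin{equation}\label{mono}
q(\Xi(z)-\Xi(\zeta))\ge c|z-\zeta|^2(|z|+|\zeta|)^{p-2}.
\end{equation}
The sum of the first two components of $\Xi$, which is proportional to the positive canonical coordinate, maps $\R^3$ onto itself. Hence $G$ is maximal $S$-monotone. The function $\psi_G$ is finite, and $O(3)$ acts linearly on $\R^d$ preserving $S$ and $G$.

For $|z|\le\lambda_0$ we can write
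\[
S(\Xi(z),y)-q(\Xi(z))=\varphi(z)\bigl(A(z)-\Phi(z)\bigr).
\]
The map $y\mapsto(A,\Phi-|z|^p)$ is a linear isomorphism onto the product of $\cA$ and the mean-zero part of $\cT$. We use it to regard $(A,\Phi)$ as coordinates of $y$. Expanding $q$, we also find, for $\mu,\mu|\zeta|\le\lambda_0$,
\begin{equation}\label{ref}
q(\Xi(\mu\zeta)-\Xi(\mu e))=\varphi(\mu\zeta)\varphi(\mu e)\,\mu^pP_\mu(\zeta),
\end{equation}
where, with $\hat\zeta:=\zeta/|\zeta|$,
\[
P_\mu(\zeta):=P_0(\zeta)-\mu^{p-2}|\zeta|^{p-1}\bigl(2\hat\zeta_3-\ip{\Theta_1(\hat\zeta)}{\Theta_1(e)}\bigr)-\mu^p|\zeta|^p\bigl(2-\ip{\Theta_2(\hat\zeta)}{\Theta_2(e)}\bigr).
\]
Thus $P_\mu\in\cW_0$ is an even polynomial function of $\mu$.

For $P=\Phi-A+b\in\cC$ and an $O(3)$-invariant function $\rho$ on $\R^d$, define
\[
y_\mu(P):=\frac{(\mu^{p-1}A_1+\mu A_2,\ \Phi-|z|^p)}{1+\mu^pb},\qquad
I_\rho(\mu):=\int_\cC P\,\frac{\rho(y_\mu(P))}{(1+\mu^pb)^{d+2}}\,\Lambda(dP)\in\cW_0.
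\]

\begin{Lemma}\label{lem:crit}
Let $E\subset\cT_+$ be compact. There is a neighborhood $\mathcal N$ of $\{0\}\times E$ with the following property. Let $\rho$ be a bounded invariant probability density supported in $\mathcal N$. Suppose that $I_\rho(\mu)$ is a multiple of $P_\mu$ for all radii $\mu=|z|$ of the projections of points of $\mathcal N$. If $Y$ has density $\rho$, then $\E[Y|T(Y)]=T(Y)$.
\end{Lemma}

\begin{proof}
Let $y'=(A,\Phi)$ be close to $\{0\}\times E$. Then $F=F(y')$, its gradient, and the maximizers $z$ are uniformly small. Hence $y'\mapsto y:=y'/(1+F)$ is a small Lipschitz perturbation of the identity. Since $\ip{y'}{\nabla F}-F=|z|^p$, its Jacobian is
\[
(1-|z|^p)(1+F)^{-d-1}.
\]

The coordinates of $y$ are $A/(1+F)$ and $(\Phi+F|\cdot|^p)/(1+F)$. Therefore, for $|\zeta|\le\lambda_0$,
\begin{equation}\label{proj}
\frac F{1+F}-S(\Xi(\zeta),y)+q(\Xi(\zeta))=\frac{\varphi(\zeta)}{1+F}\,(\Phi-A+F)(\zeta).
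\end{equation}
For $|\zeta|\ge\lambda_0$, we have
\[
S(\Xi(\zeta),y)-q(\Xi(\zeta))\le C|A|(|\zeta|+|\zeta|^{p-1})-c|\zeta|^p<0.
\]
Thus $\psi_G(y)=F/(1+F)$, $T(y)=\Xi(z)$ almost everywhere, and~\eqref{proj} equals $\Psi_{\Xi(\zeta)}(y)$.

By invariance, it is enough to condition on $z=\mu e$. By~\eqref{polar} and the formula for the Jacobian, the conditional law of $Y$ is proportional to the image under $y_\mu$ of $\rho(y_\mu(P))(1+\mu^pb)^{-d-1}\Lambda(dP)$. Let $\bar y$ be its barycenter and let $x:=\Xi(\mu e)$.

The function $\Psi_{\Xi(\zeta)}$ is affine on the cell. By~\eqref{proj}, $\Psi_{\Xi(\zeta)}(\bar y)$ is a constant multiple of $\varphi(\zeta)I_\rho(\mu)(\zeta/\mu)$. The assumption and~\eqref{ref} then give a constant $k$ such that
\[
\psi_G(\bar y)-S(\Xi(\zeta),\bar y)+q(\Xi(\zeta))=k\bigl(q(x)-S(\Xi(\zeta),x)+q(\Xi(\zeta))\bigr),\qquad|\zeta|\le\lambda_0.
\]
The functions $1$, $q(\Xi)$, and the components of $\Xi$ are linearly independent on this ball: divided by $\varphi$, they form a basis of $\R\oplus\cA\oplus\cT$. Hence $k=1$ and $\bar y=x$.
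\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sing}]
We first treat $(m,n)=(3,n_0)$. Call a function $\rho\ge0$ \emph{balanced} if $y-T(y)$ has zero conditional mean given $T(y)$ under $\rho\,dy$. This property is preserved under sums and positive multiples.

\emph{Step 1: balance to infinite order at the origin.} By Lemmas~\ref{lem:cone} and~\ref{lem:conc}, there are invariant functions $\sigma_1,\dots,\sigma_J\ge0$ in $C_c^\infty(\cT_+)$ such that, for every $k\ge0$, the point $P_0$ is interior to the cone generated by
\[
Q_{jk}:=\int_\cC P\,|A_2|^{2k}\sigma_j(\Phi)\,\Lambda(dP),\qquad j=1,\dots,J.
\]
In particular, these vectors span $\cW_0$ for every $k$. We add one more such function $\sigma_0$, with $\sigma_0(|z|^p)>0$. Then $P_0=\sum_{j=0}^Ja_{j0}Q_{j0}$ for some strictly positive $a_{j0}$. Consider
\[
\rho_1(y):=\chi_1(|A|)\sum_{j=0}^Ja_j(|A_2|^2)\,\sigma_j(\Phi).
\]
Here $\chi_1$ is a smooth cut-off equal to one near zero, and $a_j$ is a smooth function with Taylor series $\sum_ka_{jk}t^k$.

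The measure $\Lambda$ is finite and $\cC$ is bounded, so $I_{\rho_1}$ is smooth in $\mu$. It is even, because $p$ is even and $\rho_1$ is even in $A$. Its Taylor coefficient of order $2k$ is $\sum_ja_{jk}Q_{jk}$ plus terms determined by the $a_{ji}$ with $i<k$. We can therefore choose the $a_{jk}$ recursively, and the functions $a_j$ by Borel's lemma, so that
\[
I_{\rho_1}(\mu)-P_\mu\quad\text{vanishes to infinite order at }\mu=0.
\]
If $\chi_1$ has small support, then $\rho_1\ge0$. Also, $\rho_1(0)>0$.

\emph{Step 2: exact balance.} The point $e$ is the only zero of $P_0$ and is nondegenerate, and the leading part $|z|^p$ is positive on the sphere. Let $\mathcal V$ be a small neighborhood of $P_0$ among the $P\in\cW$ whose leading part has mean one, invariant under the maps fixing $e$. Then $\mathcal V\subset\cC$, and we may assume that $\sigma_0(\Phi)\ge c$ on $\mathcal V$. By the implicit function theorem, the orbit of $\mathcal V$ under the group is open in $\cA\times\cT_+$, and $z$ and $F$ are smooth on it. In particular, $\Lambda$ charges every nonempty open subset of $\mathcal V$.

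Take invariant bump functions $\tau_i\ge0$ in $C_c^\infty(\mathcal V)$, concentrated near the vertices of a simplex of invariant polynomials around $P_0$. Then the vectors $\beta_i:=\int P\tau_i\,d\Lambda$ form a basis of $\cW_0$ in which $P_0$ has strictly positive coordinates. The same holds for $P_\mu$, $0\le\mu\le\mu_1$, if $\mu_1$ is small. We take $\mu_1$ and then the support of $\chi_1$ so small that $\rho_1$ meets only cells with $\mu\le\mu_1/2$, and that all the functions below are supported in the neighborhood of Lemma~\ref{lem:crit}.

Let $\kappa\ge0$ be a smooth function on $[0,\infty)$ with compact support in $[0,\mu_1)$, equal to one near zero and at least one on $[0,\mu_1/2]$. Write
\[
\kappa(\mu)P_\mu-I_{\rho_1}(\mu)=\sum_ic_i(\mu)\beta_i.
\]
The functions $c_i$ are smooth and vanish to infinite order at zero. If $y=y'/(1+F(y'))$ with $y'=(\mu,R)\cdot P$, $P\in\mathcal V$, and $\mu<\mu_1$, we set
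\[
\rho_2(y):=(1+F(y'))^{d+2}\sum_ic_i(\mu)\tau_i(P).
\]
Elsewhere we set $\rho_2:=0$. Then $I_{\rho_1+\rho_2}(\mu)=\kappa(\mu)P_\mu$.

The function $\rho_2$ is smooth on $\{A\ne0\}$. By homogeneity, on its support each derivative of $\mu$, $F$, and $\tau_i(P)$ with respect to $y'$ is bounded by a power of $1/\mu$. The same holds with respect to $y$, because the differential of $y'\mapsto y$ is close to the identity. So all derivatives of $\rho_2$ tend to zero as $A\to0$, and $\rho_2\in C_c^\infty(\R^d)$.

It remains to make $\rho_1+\rho_2$ nonnegative. For small $\mu$, we have $\rho_1\ge c$ on the support of $\rho_2$. So there is $\mu_0>0$ such that the choice $\kappa=1$ gives $\rho_1+\rho_2\ge0$ for $\mu\le\mu_0$. Increasing $\kappa$ increases every $c_i$. We take $\kappa$ so large on $[\mu_0,\mu_1/2]$ that $c_i\ge0$ there. For $\mu\ge\mu_1/2$ this holds automatically. By Lemma~\ref{lem:crit}, $\rho_1+\rho_2$ is balanced. It is smooth, compactly supported, and positive at the origin.

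\emph{Step 3: positivity almost everywhere.} Let $\mathcal Z$ be the set of $y$ for which $z\mapsto S(\Xi(z),y)-q(\Xi(z))$ has a unique maximizer, and this maximizer is nonzero and nondegenerate. This set is open.

By~\eqref{mono}, the tangent spaces of $G\setminus\{0\}$ are strictly $S$-positive. Let $(z,w)$ be local coordinates on the $S$-normal bundle, linear in the fibers. Degenerate maximizers correspond to critical points of $(z,w)\mapsto\Xi(z)+w$, and the maximizer $z=0$ requires $y_2=0$. Sard's theorem thus shows that $\mathcal Z$ has full measure. On $\mathcal Z$, the pair $(z,w)$ provides smooth coordinates. By~\eqref{mono}, $\Xi(z)+w$ lies in $\mathcal Z$ and projects to $\Xi(z)$ for all small $w$, locally uniformly in $z\ne0$.

Given $y_0\in\mathcal Z$, take a smooth $\theta(z,w)\ge0$ with small support that is positive at $y_0$. For small $t>0$, the measure
\[
\bigl(\theta(z,w)+t^{-n-1}\theta(z,-w/t)\bigr)\,dz\,dw
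\]
has zero mean in $w$ on every fiber. It therefore defines a balanced function in $C_c^\infty(\mathcal Z)$ that is positive at $y_0$. The sets where such functions are positive cover $\mathcal Z$, and countably many of them suffice. We add these functions to $\rho_1+\rho_2$, with coefficients so small that the series converges in the Schwartz space, and normalize.

\emph{Step 4: conclusion.} The resulting density is balanced, so $T(Y)$ and $G$ are optimal. The law of $T(Y)$ has support $G$. Every optimal set contains this support, and hence equals $G$ by maximality. The curve $\gamma(\lambda):=\Xi(\lambda e)$ has the required properties, by~\eqref{qXi}.

For larger $m$ and $n$, we add independent centered Gaussian coordinates that are $S$-orthogonal to the previous ones. The optimal set is then $G\times\R^{m-3}\times\{0\}$.
\end{proof}

\section{Equilibrium with insider}\label{sec:eq}

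Let $Y=(U,V)$, where $U\in\R^m$ is the order of the noise traders and $V\in\R^m$ is the vector of terminal values of $m$ assets. Following \cite{RV,KS2}, an \emph{equilibrium} consists of a square-integrable $Y$-measurable total order $R$ and a Borel pricing rule $f:\R^m\to\R^m$ such that
\[
f(R)=\E[V|R],\qquad R\in\operatorname*{arg\,max}_{r\in\R^m}\ip{r-U}{V-f(r)}.
\]
In this section $d=2m$ and $q(r,s)=\ip{r}{s}$. If $Y$ has a density, the following facts are proved in \cite[Section~6]{KS2}.
\begin{itemize}
\item An equilibrium with monotone $f$ exists if $V$ is bounded or if the convex hull of the support of $U$ is $\R^m$.
\item If $(R,f)$ is an equilibrium with monotone $f$, then the graph of $f$ lies in an optimal set for~\eqref{dual}, and $(R,f(R))$ is optimal for~\eqref{primal}.
\item If $\nu$ has full support, then the optimal set is unique and contains the graph of every equilibrium pricing rule.
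\end{itemize}

\begin{Theorem}\label{th:price}
Assume {\rm(A)} and let $(R,f)$ be an equilibrium with monotone $f$. Put $D:=\{r:(r,f(r))\in\Omega\}$.
\begin{enumerate}
\item The set $D$ is open, and $f$ is a homeomorphism of $D$ onto an open set. If $\Omega$ is convex and $\nu(\Omega)=1$, then $R\in D$ almost surely.
\item Near every point of their domains, $f|_D$ and its inverse are H\"older continuous and belong to $W^{1,1+\epsilon}$ for some $\epsilon>0$. Kyle's lambda $Df$ is positive definite almost everywhere on $D$.
\item If $\Omega=\R^{2m}$, then an equilibrium exists, and all equilibria have the same pricing rule at every point. This rule is monotone, and $D=f(D)=\R^m$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $G$ be an optimal set containing the graph of $f$.

(a): By~\eqref{strict}, a point of $G\cap\Omega$ shares neither of its two components with another point of $G$. Hence $G\cap\Omega$ is the graph of $f$ over $D$, and $f$ is injective on $D$. A monotone function on $\R^m$ is locally bounded, and $G$ is closed. So $f$ is continuous at every point of $D$, and $D$ is open. Invariance of domain shows that $f$ is a homeomorphism onto an open set. Finally, $(R,f(R))$ is a conditional expectation of $Y$, and so it lies in any open convex set that carries $\nu$.

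(b): Locally,~\eqref{strict} reads
\[
\ip{r-r'}{f(r)-f(r')}\ge c\bigl(|r-r'|+|f(r)-f(r')|\bigr)^{1+1/\alpha}.
\]
This implies that $f$ and its inverse are $\alpha$-H\"older.

In canonical coordinates, the graph is parametrized by
\[
r(\xi)=\frac{\xi+h(\xi)}{\sqrt2},\qquad s(\xi)=f(r(\xi))=\frac{\xi-h(\xi)}{\sqrt2}.
\]
By Theorem~\ref{th:sob}, $Dh$ has operator norm at most $1-\omega^2/2<1$ almost everywhere. Thus $r(\cdot)$ is a Lipschitz homeomorphism onto $D$ with $\det Dr>0$ almost everywhere. For a test field $\eta$ on $D$, the area formula and Piola's identity give
\[
\int f_i\operatorname{div}\eta\,dr=-\int\nabla s_i^T(Dr)^{-1}\eta(r(\xi))\det Dr\,d\xi.
\]
Hence $f\in W^{1,1}_{\rm loc}(D)$ and $Df=(I-Dh)(I+Dh)^{-1}$. This matrix is positive definite. It satisfies $|Df|\le C\omega^{-2}$ and $|Df|\det Dr\le C$. Consequently, on small neighborhoods,
\[
\int|Df|^{1+\epsilon}\,dr\le C\int\omega^{-2\epsilon}\,d\xi<\infty
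\]
for small $\epsilon$. The argument for the inverse is symmetric.

(c): Existence and monotonicity follow from the facts quoted above. By the proof of (a), the unique optimal set equals the graph of every pricing rule, and $D=\R^m$. Since $\psi_G(0,v)<\infty$ for all $v$, we have $\ip{r}{f(r)}/|r|\to\infty$ as $|r|\to\infty$. So $f$ is proper, and its range is closed as well as open.
\end{proof}

Our last result shows that smoothness of the density does not give a H\"older exponent depending only on the number of assets.

\begin{Theorem}\label{th:blow}
Let $m\ge n_0$ and $\alpha>0$. There is a Schwartz density on $\R^{2m}$, positive at the origin and almost everywhere, for which an equilibrium exists and every equilibrium pricing rule satisfies
\[
f(0)=0,\qquad\limsup_{r\to0}\frac{|f(r)|}{|r|^\alpha}=\infty.
\]
Moreover, $Df$ is not essentially bounded in any neighborhood of the origin.
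\end{Theorem}

\begin{proof}
We apply Theorem~\ref{th:sing} with $n=m$ and $p-1>1/\alpha$. By Witt's theorem, an $S$-isometry sends the isotropic vector $w$ into the price subspace $\{0\}\times\R^m$, so we may assume that $w$ lies there. The law has full support. Hence an equilibrium exists, and the graph of every pricing rule lies in $G$.

Condition (A) holds with $\Omega$ a small ball around the origin. As in the proof of Theorem~\ref{th:price}, $G\cap\Omega$ lies on the graph of $f$. Along the curve $\gamma$, the total order is $O(\lambda^{p-1})$, while the price is of order $\lambda$. This proves the first assertion and shows that $f$ is not Lipschitz near the origin. By Theorem~\ref{th:price}, $f$ belongs to $W^{1,1}$ there, so $Df$ is unbounded.
\end{proof}

\end{document}
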